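# Divergent entanglement fluctuations inside the many-body localized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A peak in the sample-to-sample standard deviation of the entanglement entropy, growing with the chain length $L$, is commonly read as a sign of the many-body localization transition. For the random-field XXZ chain quenched from the Néel state, we derive the large-$L$ distribution of the long-time entanglement on the localized side. At strong disorder $\eta$ it is non-Gaussian, with standard deviation $0.352\sqrt{L/\eta}$, while the bipartite spin fluctuations stay bounded. The limit law follows from one localization condition. We prove this condition for infinitesimal interactions, and for finite interactions when some bonds are very weak. For random bonds at strong disorder we derive it from limited level attraction. With infinitesimal interactions the standard deviation has a diverging peak although there is no transition.

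## I. INTRODUCTION

A disordered system is many-body localized (MBL) if its localization survives interactions [2]. In one dimension this phase is understood through three connected properties: (i) it has a complete set of quasi-local conserved quantities, the l-bits [3], (ii) their dephasing makes the entanglement grow logarithmically after a quench [4,5], and (iii) in a finite chain the growth ends at a volume law [4,5]. On the mathematical side, l-bits have been constructed at strong disorder under an assumption on level spacings called limited level attraction (LLA) [6–8]. For an Ising chain with very weak bonds no assumption is needed [8].

Less is known about how the entanglement varies between samples. Following work on eigenstates [9], Singh, Bardarson and Pollmann [1] simulated a Néel quench in Heisenberg chains of up to 16 spins. The standard deviations of the long-time entanglement $S_\infty$ and of the bipartite fluctuations showed a peak growing with $L$, which they proposed as a signature of the transition. At strong disorder they found a narrow distribution. Later studies of such fluctuations have been numerical [10] or have treated eigenstates of simplified models [11].

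The closest analytical results concern the size of $S_\infty$. Serbyn, Papić and Abanin [5] argued that it is a fraction of the diagonal entropy, which resonant pairs of sites make inversely proportional to the disorder. Huang [12] proved a volume-law lower bound for Haar-random product states, averaged over the position of the subsystem. To our knowledge, neither the variance nor the distribution of $S_\infty$ has been derived.

Here we obtain the limiting distribution, with explicit constants at strong disorder. Its width grows as $\sqrt L$ arbitrarily deep in the localized phase, so a growing standard deviation does not by itself indicate a transition. The result is unconditional for the chain of Ref. [1] in the limit of weak interactions, and for a chain with finite interactions and weak bonds. For uniform bonds and finite interactions it assumes localization, which remains unproved in that model.

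Section II defines the model and the localization condition. Section III states the results for entanglement and bipartite fluctuations, derives them from the diagonal ensemble, and then verifies the condition. Section IV summarizes.

## II. MODEL

On an interval $\Lambda$ with open ends we take

$$
H_\Lambda=\sum_{i,i+1\in\Lambda}J_i\,(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1})+\sum_{i\in\Lambda}h_iS^z_i .\tag{1}
$$

The fields are independent and uniform on $[-\eta,\eta]$. Reference [1] has $J_i=1$, and we also allow independent, identically distributed $J_i\in(0,1]$.

An overline denotes the disorder average and $\delta$ the standard deviation. We write $\|\cdot\|$ for the operator or vector norm, and $\|Y\|_k$ for the $k$th root of the $k$th absolute moment of a random variable $Y$. Constants $C,c$ do not depend on the chain length.

The spectrum of $H_\Lambda$ is almost surely simple, since its discriminant is a polynomial in the fields that is nonzero for large generic fields. Let $\mathcal D_\Lambda$ be the algebra of operators diagonal in the eigenbasis. A set of *l-bits* is a family of projectors $\tau_x^\Lambda\in\mathcal D_\Lambda$, $x\in\Lambda$, whose joint eigenvalues label the eigenstates one-to-one. The labeling may use additional random variables, which are then included in the average. Extending operators by the identity, we define

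$$
d_x(\Lambda,\Lambda')=\min_{O\in\mathcal D_{\Lambda'}}\|\tau_x^\Lambda-O\|\le\tfrac12 .
$$

We call the chain *localized* if the l-bits can be chosen so that

$$
\overline{d_x(\Lambda,\Lambda')}\le C\,r^{-20}\tag{2}
$$

whenever $\Lambda$ and $\Lambda'$ contain the same sites within distance $r\ge1$ of $x$. Thus an l-bit stays nearly conserved when the chain is shortened or extended far away from it. The strong-disorder version is

$$
\overline{d_x(\Lambda,\Lambda')}\le C\,(\eta r)^{-20}\qquad(r\ge r_*)\tag{3}
$$

for large $\eta$, with $C$ and $r_*$ independent of $\eta$. The exponent 20 is not optimized.

Two elementary facts will be used repeatedly. First, the minimizer $O$ can be taken Hermitian, and rounding its eigenvalues to 0 or 1 gives a projector in $\mathcal D_{\Lambda'}$ within $2d_x$ of $\tau_x^\Lambda$. We call it the *rounding* of $\tau_x^\Lambda$. Second, every operator $O$ on $\Lambda$ obeys

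$$
\operatorname{dist}(O,\mathcal D_\Lambda)\le\sum_{x\in\Lambda}\|[O,\tau_x^\Lambda]\| .\tag{4}
$$

To see this, apply successively the contractions $O\mapsto\tau O\tau+(1-\tau)O(1-\tau)$, each of which moves $O$ by $\|[O,\tau]\|$.

## III. QUENCH DYNAMICS

A chain of even length $L$, with halves $A$ and $B$, starts in the Néel state $\psi_0$. We denote the entanglement entropy of $A$ by $S$ and its infinite-time average by $S_\infty$.

For $\Delta\ne0$ we show in Sec. III C that the state at a random late time is distributed, up to a global phase, as

$$
\psi_\theta=U_\theta\psi_0,\qquad U_\theta=\sum_Ee^{i\theta_E}|E\rangle\langle E| ,\tag{5}
$$

with independent uniform phases. The *weak-interaction limit* is $\Delta\to0$ taken after $t\to\infty$ and before $L\to\infty$. Since the spectrum at $\Delta=0$ is simple, this limit is given by Eq. (5) with the noninteracting eigenstates. Everything below applies to $\Delta\neq0$ and to this limit.

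On any interval $\Lambda$, the Néel state defines the diagonal ensemble $p_\Lambda(E)=|\langle E|\psi_0\rangle|^2$. Its *surprisal* and its entropy are

$$
I_\Lambda=-\ln p_\Lambda(E),\qquad X_\Lambda=\langle I_\Lambda\rangle ,
$$

where brackets denote averages over $E$ in a fixed sample. By spin-flip symmetry their statistics depend only on $|\Lambda|$. For $|\Lambda|=\ell$ we put

$$
s_\ell=\overline{X_\Lambda}/\ell,\qquad \sigma_\ell^2=(\delta X_\Lambda)^2/\ell,\qquad v_\ell=\overline{\langle(I_\Lambda-X_\Lambda)^2\rangle}/\ell .
$$

### A. Entanglement entropy

**Theorem 1.** *If Eq. (2) holds, then $s_\ell,\sigma_\ell,v_\ell$ converge to limits $s,\sigma,v$, and as $L\to\infty$*

$$
\frac{S_\infty-sL/2}{\sqrt L}\longrightarrow\frac12\Big(\sigma G-\mathbb E_Z\big|\sigma G'+\sqrt v\,Z\big|\Big)\tag{6}
$$

*in distribution and with the first two moments. Here $G,G',Z$ are independent standard normal variables. In particular, with $\kappa=\sigma^2/(\sigma^2+v)$,*

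$$
\overline S_\infty=\frac{sL}2-\sqrt{\frac{(\sigma^2+v)L}{2\pi}}+o(\sqrt L),\tag{7}
$$

$$
\frac{(\delta S_\infty)^2}{L}\longrightarrow\frac{\sigma^2}4+\frac{\sigma^2+v}{2\pi}\Big(\sqrt{1-\kappa^2}+\kappa\arcsin\kappa-1\Big).\tag{8}
$$

*The same holds for $S$ at a single random late time.*

The second term of Eq. (8) is read as zero if $\sigma=v=0$. For $\sigma>0$ the law (6) is not Gaussian, by Cramér's decomposition theorem, because its second term is nonconstant and bounded on one side.

That term arises because the entanglement follows the smaller of the surprisals of the two halves. A similar competition gives a square-root correction to the mean entanglement of random and chaotic states [13]. Equation (7) also accounts for the deficit of $S_\infty$ relative to the diagonal entropy seen for equal halves in Ref. [5].

**Theorem 2.** *If Eq. (3) holds, then for any $\Delta$, as $\eta\to\infty$,*

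$$
\eta s\to\frac\pi2\,\overline J,\qquad \eta\sigma^2\to\Big(2\pi\ln2-\frac{\pi^3}8\Big)\overline J,\qquad \eta v\to\frac{\pi^3}8\,\overline J .\tag{9}
$$

For $J_i=1$, taking first $L$ and then $\eta$ large, we therefore have

$$
\overline S_\infty\simeq\frac{\pi L}{4\eta}-\sqrt{\frac{L\ln2}{\eta}},\qquad \delta S_\infty\simeq0.352\sqrt{\frac L\eta}.\tag{10}
$$

At $L=16$ and $\eta=10$ the second term in the mean is 84% of the first. Chains of that size are far from the asymptotic regime.

**Theorem 3.** *The hypotheses hold in the following cases.*

*(a) For $J_i=1$ in the weak-interaction limit, Eq. (2) holds at every $\eta>0$, and Eq. (3) holds.*

*(b) For every $\eta>0$, $\Delta\ne0$ and $0<f<1$, there is a distribution of strictly positive bonds, with $J_i=1$ with probability $1-f$, for which Eq. (2) holds and $\sigma>0$.*

*(c) For $J_i$ uniform on $[0,1]$ and any $\Delta\neq0$, Eq. (3) holds if LLA, as stated in Eq. (19), holds with constants independent of $\eta$.*

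Theorems 1, 2 and 3 are proved in Secs. III D, III E and III F–G, respectively.

### B. Bipartite fluctuations

Let $M_A$ be the magnetization of $A$ and $\mathcal F$ its quantum variance. In contrast to Eq. (8), condition (2) implies

$$
\big\|\sup_\theta\mathcal F(\psi_\theta)\big\|_2\le C .\tag{11}
$$

Both the mean and the standard deviation of $\mathcal F$ are therefore bounded in $L$, at all times. Particle transport is known to be bounded at $\Delta=0$ [14], and our argument parallels the bound on energy transport in Ref. [8].

Suppose that $r$ sites lie between $x$ and the cut. Let $\Gamma_k$ be the part of the chain within distance $2^k(r+1)-1$ of $x$, and let $O_k\in\mathcal D_{\Gamma_k}$ be closest to $\tau_x$, at distance $d_k$. The operator $O_0$ commutes with $M_A$, and $O_k=\tau_x$ for large $k$. Telescoping gives

$$
\|[M_A,\tau_x]\|\le\sum_{k\ge0}|\Gamma_{k+1}|\,(d_k+d_{k+1}).
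$$

Equation (2) and $d_k\le\frac12$ give $\|d_k\|_4\le C[2^k(r+1)]^{-5}$. Summing over $k$ and $x$ and using Eq. (4), we find that $Y=\operatorname{dist}(M_A,\mathcal D_{[1,L]})$ has $\|Y\|_4\le C$. Since $\psi_0$ is an eigenvector of $M_A$,

$$
\mathcal F(\psi_\theta)\le\|U_\theta^\dagger M_AU_\theta-M_A\|^2\le4Y^2 ,
$$

which proves Eq. (11).

### C. Dephasing

Equation (5) follows from Weyl's equidistribution theorem once we know the following. For $\Delta\ne0$ and almost all fields, the energies in a magnetization sector obey no nontrivial integer relation $\sum k_EE=0$ with $\sum k_E=0$. A special case, the nondegeneracy of gaps, was checked numerically in Ref. [15]. We use the classical connection between such relations and Galois groups [16].

Allow complex fields, and let $\Omega$ be the connected set on which the eigenvalues are distinct. Let $V$ be the exchange part of $H$, and write configurations as $z_i=\pm\frac12$. Let $\Omega_0$ be the set on which the field energies $\sum h_iz_i$ in the sector differ pairwise by more than $2\|V\|$. There each eigenvalue lies within $\|V\|$ of exactly one field energy, and so carries a label $z$.

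The set $\Omega_0$ is connected, because any path avoiding the complex hyperplanes of equal field energies can be scaled up into it. Continuing the eigenvalues along loops in $\Omega$ thus generates a group $\mathcal G$ of permutations of the configurations.

Set $h_i=-h_{i+1}=w/2$, and multiply generic values of the other fields by a large number. The other spins then freeze, uniformly for bounded $w$. For each frozen configuration that leaves spins $i,i+1$ antiparallel, two eigenvalues approach, up to a common shift,

$$
\pm\tfrac12\sqrt{(w+w_0)^2+J_i^2},\qquad w_0=\Delta(J_{i-1}z_{i-1}-J_{i+1}z_{i+2}),
$$

with missing neighbors omitted. A loop from large real $w$ around all branch points in the upper half plane exchanges $z_i$ and $z_{i+1}$ in every configuration. Hence $\mathcal G$ contains all permutations of sites. For $i=1$ the shift $w_0$ takes two distinct values. A loop around one branch point then exchanges $z_1$ and $z_2$ only if spin 3 is up.

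Up to permutations of sites, an ordered pair of distinct configurations is determined by the number of sites that are up in the first and down in the second. If this number is at least two, arrange that the configurations begin with $\uparrow\downarrow\uparrow$ and $\downarrow\uparrow\downarrow$. The conditional exchange then lowers it by one. Hence $\mathcal G$ is doubly transitive, and it acts irreducibly on the vectors $(k_z)$ with zero sum.

A relation valid on a set of positive measure would hold identically on an open set, and would continue to $\Omega_0$. The identically valid relations with zero sum form a $\mathcal G$-invariant subspace. By irreducibility they would include the equality of two eigenvalues, which is false.

### D. Comparison to the diagonal ensemble

We prove Theorem 1 in three steps.

**1. The surprisal is nearly additive.** Consider two commuting families of projectors $\{P_j\}$ and $\{Q_j\}$ with $\epsilon=\sum_j\|P_j-Q_j\|\le\frac12$. Then there is a unitary $W$ with

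$$
WP_jW^\dagger=Q_j\ \text{ for all }j,\qquad\|W-1\|\le2\epsilon .\tag{12}
$$

Indeed, the maps $O\mapsto\frac12[O+(2Q_j-1)O(2P_j-1)]$ are commuting contractions, and the $j$th moves the identity by $\|P_j-Q_j\|$. Applying all of them to the identity gives an operator $T$ with $\|T-1\|\le\epsilon$ and $Q_jT=TP_j$. We take $W=T(T^\dagger T)^{-1/2}$.

Now cut an interval $\Lambda$ of $n$ sites into $\Lambda_-$ and $\Lambda_+$. Call the $m$ sites on each side of the cut *near*, and the others *far*. For each far $x\in\Lambda_\pm$ form two pairs $(P,Q)$:

- $P=\tau_x^{\Lambda_\pm}$, with $Q$ its rounding into $\mathcal D_\Lambda$;
- $Q=\tau_x^\Lambda$, with $P$ its rounding into $\mathcal D_{\Lambda_\pm}$.

Both families commute, and $\overline\epsilon\le Cm^{-19}$ by Eq. (2). Let $q(\lambda)$ and $\tilde q(\lambda)$ be the probabilities of the joint eigenvalue $\lambda$ of the $P$'s and of the $Q$'s in the Néel state. For $\epsilon\le\frac12$, Eq. (12) gives $\sum_\lambda(\sqrt q-\sqrt{\tilde q})^2\le4\epsilon^2$.

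In either the cut or the uncut chain, an eigenstate is fixed by $\lambda$ and at most $2m$ near l-bits. Thus

$$
I_{\Lambda_-}+I_{\Lambda_+}=-\ln q(\lambda)+K,\qquad I_\Lambda=-\ln\tilde q(\tilde\lambda)+\tilde K ,
$$

where $K,\tilde K\ge0$ are the conditional surprisals of the near l-bits. The surprisal of any distribution on $N$ points exceeds $\ln N+u$ with probability at most $e^{-u}$. Hence $\langle K^2\rangle,\langle\tilde K^2\rangle\le Cm^2$ and $\langle I_\Lambda^4\rangle\le Cn^4$.

Couple the two ensembles so that $\lambda$ and $\tilde\lambda$ both take a given value with probability $\min(q,\tilde q)$. They then differ with probability at most $2\epsilon$. Put $R=I_\Lambda-I_{\Lambda_-}-I_{\Lambda_+}$. Where the labels agree, we use

$$
\min(q,\tilde q)\ln^2(q/\tilde q)\le4(\sqrt q-\sqrt{\tilde q})^2 .
$$

Where they differ, we use the Cauchy–Schwarz inequality. For $k=1,2$ this gives

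$$
\langle|R|^k\rangle\le C\big(\langle K^k\rangle+\langle\tilde K^k\rangle+n^k\sqrt\epsilon\,\big),\tag{13}
$$

which also holds trivially for $\epsilon>\frac12$. Let $b_k(n)^k$ bound $\overline{\langle|R|^k\rangle}$ for all cuts of intervals of at most $n$ sites. Choosing $m=\lceil n^{1/4}\rceil$ shows that we can take $b_k(n)=Cn^{1/4}$.

**2. The entanglement is the mean of the smaller surprisal.** With $I_A$ and $I_B$ drawn independently from the ensembles of the two isolated halves, we claim that

$$
\big\|S(\psi_\theta)-\langle\min(I_A,I_B)\rangle\big\|_2\le CL^{1/4},\tag{14}
$$

where the norm includes the average over $\theta$. By Jensen's inequality the same bound then holds for $S_\infty$.

Apply step 1 to the central cut, with $m=\lceil L^{1/4}\rceil$. The event $\epsilon>\frac12$ contributes at most $CL^2\overline\epsilon\le C$ to the square of the norm. Otherwise replace $\psi_\theta$ by $\psi'=W^\dagger U_\theta W\psi_0$. This moves the state by at most $4\epsilon$, and so changes $S$ by at most $CL\epsilon+\ln2$ [17].

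Let $a$ and $b$ be the values of the far l-bits of $A$ and $B$, with Néel probabilities $q_A(a)$ and $q_B(b)$. The operator $W^\dagger U_\theta W$ commutes with these l-bits. Its distribution is unchanged if each block $(a,b)$ is multiplied by an independent uniform phase. We may therefore write

$$
\psi'=\sum_{a,b}e^{i\vartheta_{ab}}\chi_{ab},\qquad\|\chi_{ab}\|^2=q_A(a)\,q_B(b),
$$

and treat the $\chi_{ab}$ as fixed. Each $\chi_{ab}$ lies in a product of two subspaces of dimension at most $2^m$.

Group the labels by $k=\lfloor-\ln q_A(a)\rfloor$ and $l=\lfloor-\ln q_B(b)\rfloor$. Let $\psi_{kl}$ be the normalized components of $\psi'$, with weights $w_{kl}$. Since $k$ and $l$ are nonnegative integers with means below $L$, their joint entropy $\mathcal H=-\sum w_{kl}\ln w_{kl}$ is at most $C\ln L$. Measure $l$ on $B$ and then $k$ on $A$. The standard bounds on the entropy of a mixture give

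$$
0\le S(\psi')-\sum_{k,l}w_{kl}S(\psi_{kl})\le\mathcal H .\tag{15}
$$

At most $e^{k+1}$ labels $a$ have a given $k$, and similarly for $b$. The Schmidt rank therefore gives

$$
S(\psi_{kl})\le\min(k,l)+1+m\ln2 .
$$

For the lower bound we average the purity, as in Ref. [18]. Let $u_a$ and $u_b$ be the normalized weights within the two groups. The purity of $\psi_{kl}$ is a sum over $a,a',b,b'$ of terms of modulus at most $u_au_{a'}u_bu_{b'}$. Each term carries the phase $\vartheta_{ab}-\vartheta_{a'b}+\vartheta_{a'b'}-\vartheta_{ab'}$, so only those with $a=a'$ or $b=b'$ survive. The mean purity is thus at most

$$
\sum_au_a^2+\sum_bu_b^2\le2e^{-\min(k,l)}/w_{kl} .
$$

The entropy is at least minus the logarithm of the purity. By Markov's inequality,

$$
S(\psi_{kl})\ge\min(k,l)+\ln(w_{kl}/2)-\zeta_{kl},
$$

where $\zeta_{kl}\ge0$ exceeds $u$ with probability at most $e^{-u}$.

Inserting both bounds in Eq. (15), we see that $S(\psi')$ equals $\sum w_{kl}\min(k,l)$ up to a root-mean-square error $C(m+\ln L)$. Finally, $\langle|I_A-k|\rangle$ and $\langle|I_B-l|\rangle$ are at most $1+m\ln2$. This proves Eq. (14).

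**3. Both sources of randomness become Gaussian.** We use a blocking argument for nearly additive quantities [19]. Let $\nu_\Lambda$ be the distribution of $I_\Lambda-X_\Lambda$ in a given sample, and let $\mathcal W$ be the quadratic Wasserstein distance. The coupling of step 1 gives

$$
(X_\Lambda-X_{\Lambda_-}-X_{\Lambda_+})^2+\mathcal W(\nu_\Lambda,\nu_{\Lambda_-}*\nu_{\Lambda_+})^2\le\langle R^2\rangle .
$$

Divide $n$ sites into blocks $\Lambda_i$ of length $\ell$, the last possibly shorter, and merge neighbors pairwise in successive rounds. Round $j$ has at most $n/(2^{j-1}\ell)$ mergers. They involve disjoint intervals of at most $2^j\ell$ sites, so their errors in $X$ are independent. For centered distributions, $\mathcal W^2$ is subadditive under convolution. Adding the rounds by the triangle inequality gives

$$
\begin{gathered}
\Big|\overline{X_\Lambda}-\sum_i\overline{X_{\Lambda_i}}\Big|\le\alpha_\ell n,\qquad
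\delta\Big(X_\Lambda-\sum_iX_{\Lambda_i}\Big)\le\beta_\ell\sqrt n,\\
\big\|\mathcal W(\nu_\Lambda,\ast_i\,\nu_{\Lambda_i})\big\|_2\le\beta_\ell\sqrt n ,
\end{gathered}\tag{16}
$$

where

$$
\alpha_\ell=\sum_{j\ge1}\frac{b_1(2^j\ell)}{2^{j-1}\ell}\le C\ell^{-3/4},\qquad
\beta_\ell=\sum_{j\ge1}\frac{b_2(2^j\ell)}{\sqrt{2^{j-1}\ell}}\le C\ell^{-1/4}.
$$

Letting $n\to\infty$ shows that $s_\ell,\sigma_\ell,v_\ell$ are Cauchy sequences, with

$$
|s-s_\ell|\le\alpha_\ell,\qquad|\sigma-\sigma_\ell|\le\beta_\ell,\qquad|\sqrt v-\sqrt{v_\ell}|\le\beta_\ell .\tag{17}
$$

In particular, $\overline{X_\Lambda}=sn+O(n^{1/4})$.

At fixed $\ell$ the blocks are independent, and $X_{\Lambda_i}$ and the fourth moment of $\nu_{\Lambda_i}$ are bounded. The central limit theorem applies to $\sum X_{\Lambda_i}$. By the law of large numbers and Lyapunov's theorem, $\ast_i\nu_{\Lambda_i}$ rescaled by $\sqrt n$ converges in $\mathcal W$ to $N(0,v_\ell)$, almost surely and in mean square.

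Now let $\ell\to\infty$ in Eq. (16). Then $(X_\Lambda-sn)/\sqrt n$ converges in $\mathcal W$ to $N(0,\sigma^2)$, and the rescaled $\nu_\Lambda$ converges to $N(0,v)$ in mean square. The minimum is a Lipschitz function, and the two halves are independent. With $n=L/2$ we obtain

$$
\frac{\langle\min(I_A,I_B)\rangle-sn}{\sqrt n}\longrightarrow\mathbb E_{Z_1,Z_2}\min\big(\sigma G_1+\sqrt vZ_1,\ \sigma G_2+\sqrt vZ_2\big),
$$

with independent standard normal variables on the right. Equation (14) and the identity $\min(u,u')=\frac12(u+u'-|u-u'|)$ give Eq. (6). Equations (7) and (8) follow from $\mathbb E|Z|=\sqrt{2/\pi}$ and from

$$
\mathbb E|ZZ'|=\tfrac2\pi\big(\sqrt{1-\kappa^2}+\kappa\arcsin\kappa\big)
$$

for standard normal variables of correlation $\kappa$.

### E. Strong disorder

We first consider a fixed length $\ell$, on which constants may depend. Every configuration $z$ in the sector of the Néel configuration $z^0$, other than $z^0$ itself, has a detuning $\omega_z=\sum h_i(z_i-z_i^0)$. The sign of each coefficient is fixed by its site, so these linear forms are pairwise linearly independent. The smallest detuning $D=\min|\omega_z|$ obeys $\Pr(D\le u)\le Cu/\eta$. By perturbation theory, the Néel state lies within $C/D$ of an eigenstate.

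Suppose a distribution on a fixed number of points has weight at least $1-w$ on one of them. Then the first two moments of its surprisal are at most $Cw^{3/4}$. Hence each of $X$, $X^2$ and $\langle(I-X)^2\rangle$ is at most $C\min(1,D^{-3/2})$.

It follows that samples with $D>u$ contribute at most $C/(\eta\sqrt u)$ to the averages of these three quantities. Samples with one detuning below $u$ and another below $\sqrt\eta$ have probability $O(u\eta^{-3/2})$. In the remaining samples with $D\le u$, the problem converges as $\eta\to\infty$ to a two-level system spanned by $z^0$ and one other configuration.

The two levels mix only if they differ by an exchange on a single bond $i$. The matrix element is then $J_i/2$, and the density of the detuning is asymptotically $1/(2\eta)$. The Ising energy merely shifts the detuning. We let $\eta\to\infty$ and then $u\to\infty$. For each of the three quantities, $\eta$ times its average tends to $(\ell-1)\overline J/2$ times its integral over $\omega$ in the two-level ensemble

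$$
p_\pm=\tfrac12\big(1\pm\omega/\sqrt{1+\omega^2}\big).
$$

Since $|d\omega|=dp/[4(p_+p_-)^{3/2}]$, differentiation of the beta function gives

$$
\int\langle I^k\rangle\,d\omega=\frac12\int_0^1\frac{(-\ln p)^k\,dp}{p^{1/2}(1-p)^{3/2}}=\begin{cases}\pi,&k=1,\\ 4\pi\ln2,&k=2.\end{cases}
$$

The substitution $\omega=\sinh y$ gives

$$
\int\langle(I-X)^2\rangle\,d\omega=\int y^2\operatorname{sech}y\,dy=\frac{\pi^3}{4} .
$$

Subtraction yields $\int X^2d\omega=4\pi\ln2-\pi^3/4$. As $\overline X^{\,2}=O(\eta^{-2})$, the quantities $s_\ell,\sigma_\ell^2,v_\ell$ satisfy Eq. (9) with an extra factor $1-1/\ell$.

To remove $\ell$ we sharpen Eq. (13), now taking $m=r_*$. Equation (3) gives $\overline\epsilon\le C\eta^{-20}$, so for $n\le\eta^4$ the last term of Eq. (13) has average $O(\eta^{-2})$.

Round each near l-bit into the window of radius $r_*$ around its site. In that window the Néel state is within $C/D$ of an eigenstate. The l-bit therefore deviates from one definite value with probability at most $C(d_x+1/D)^2$. We apply the bound $Cw^{3/4}$ conditionally on $\lambda$ and use concavity. This shows that $\langle K^k\rangle$ and $\langle\tilde K^k\rangle$ have disorder averages at most $C/\eta$.

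Thus $b_k(n)^k\le C/\eta$ for $n\le\eta^4$. Beyond this length, $b_k(n)\le Cn^{1/4}$ holds uniformly in $\eta$. Consequently

$$
\alpha_\ell\le\frac C{\eta\ell}+\frac C{\eta^3},\qquad\beta_\ell\le\frac C{\sqrt{\eta\ell}}+\frac C\eta ,
$$

with $C$ independent of $\ell$. Taking $\eta\to\infty$ and then $\ell\to\infty$ in Eq. (17) proves Theorem 2.

### F. Anderson localization

For $J_i=1$ and $\Delta=0$, the eigenstates are Slater determinants of the orbitals $\varphi_a$ of an Anderson Hamiltonian $\mathsf h_\Lambda$ with hopping $\frac12$. We use two known estimates.

The first is localization of the orbitals [20]. For every $\eta>0$ there is $\mu>0$ such that, in all intervals,

$$
\overline{\sum_a|\varphi_a(y)\varphi_a(y')|}\le Ce^{-\mu|y-y'|}.\tag{18}
$$

For large $\eta$ one may take $e^{-\mu}=C\eta^{-1/2}$, with constants independent of $\eta$.

The second is Minami's estimate [21]. A box of $N$ sites has two eigenvalues in a given interval of length $g$ with probability at most $C(Ng/\eta)^2$. Covering the spectrum by such intervals, we find that some two eigenvalues lie within $g\le1$ of each other with probability at most $CN^2g$. This constant is uniform for $\eta\ge1$.

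The matrix $\varphi_a(x)^2$ is doubly stochastic. By Birkhoff's theorem there is a random bijection $x\mapsto a(x)$ with $\Pr[a(x)=a]=\varphi_a(x)^2$. We let $\tau_x^\Lambda$ be the occupation number of $\varphi=\varphi_{a(x)}$, whose energy we call $e$. By Eq. (18), the norm $t$ of $\varphi$ on $|y-x|\ge r$ obeys $\overline{t^2}\le Ce^{-\mu r}$.

Suppose $\Lambda'$ agrees with $\Lambda$ within distance $r$ of $x$, and let $\hat\varphi$ be the restriction of $\varphi$ to those sites. Then $\|\varphi-\hat\varphi\|\le t$ and $\|(\mathsf h_{\Lambda'}-e)\hat\varphi\|\le t$. For small $g$, we expand $\hat\varphi$ in the orbitals of $\Lambda'$ and divide them into three classes.

1. Orbitals with energy farther than $g$ from $e$ carry a total norm of at most $t/g$.
2. Orbitals with norm above $g$ on $|y-x|\ge2r$ carry a mean squared norm of at most $Cg^{-2}e^{-\mu r}$, by Eq. (18).
3. At most one orbital remains, except with probability $Cr^2g$. Indeed, two of them would be almost orthonormal approximate eigenvectors of the box $\Lambda'\cap[x-2r,x+2r]$. That box would then have two eigenvalues within $Cg$ of $e$.

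The occupation numbers of two orbitals differ in norm by the sine of the angle between the orbitals. Hence

$$
\overline{d_x(\Lambda,\Lambda')}\le C\big(g^{-1}e^{-\mu r/2}+r^2g\big).
$$

The choice $g=e^{-\mu r/4}$ gives $Cr^2e^{-\mu r/4}$. This implies Eq. (2), and Eq. (3) with $r_*=200$, which proves Theorem 3(a).

The weak-interaction limit thus displays the signature of Ref. [1] without any transition. At fixed $L$, $\delta S_\infty\to0$ as $\eta\to0$, since in every sample the orbitals approach the nondegenerate orbitals of the clean chain. Also $\delta S_\infty\to0$ as $\eta\to\infty$, since the Néel state approaches an eigenstate. Yet $\delta S_\infty\ge c\sqrt L$ at any fixed large $\eta$ and large $L$. *The standard deviation therefore has a peak whose height diverges with $L$, although the eigenstates are localized at every $\eta>0$.*

### G. Finite interactions

**Weak bonds.** For Theorem 3(b) we adapt the block construction of Ref. [8]. The spectrum is almost surely simple for all bonds in $[0,1]$. By compactness there is a decreasing sequence $g_k\le1$ with the following property. Any chain of at most $2^k$ sites with such bonds has a level spacing below $g_k$ with probability at most $2^{-30k}$.

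Put $t_k=g_k4^{-2^k}$. Let $J_i$ take the values 1 and $t_k$ with $k\ge k_0$, where $\Pr(J_i\le t_k)=f\,2^{-(k-k_0)/2}$ for $k\geq k_0$. For each $k\ge0$, the bonds with $J_i\le t_k$ divide an interval into $k$-blocks.

Label the eigenstates of 0-blocks arbitrarily. A $(k+1)$-block consists of $k$-blocks joined by bonds of strength at most $t_k$. If these bonds are too weak to close a gap, label its eigenstates by continuity from the products of $k$-block eigenstates. Otherwise label them arbitrarily. For large $k$ the block is the whole interval.

With probability $1-O(2^{-30k})$, the $(k+1)$-block of $x$ has at most $2^k$ sites, and its spacings before joining are at least $g_k$. Each eigenprojector then moves by $O(2^kt_k/g_k)$, so $\tau_x$ moves by $O(2^k2^{-2^k})$. Two intervals that agree within distance $2^k$ of $x$ share this block and its l-bits. Summing the subsequent changes gives Eq. (2), with $C$ independent of $k_0$.

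As $k_0\to\infty$, $\sigma_\ell$ tends to its value in the chain with the weak bonds removed. That value is bounded below uniformly in $\ell\ge4$. Indeed, for given bonds the variances of the clusters add, and on average a positive fraction of the sites lies in two-site clusters, whose $X$ is not constant. Choosing $\ell$ and then $k_0$ large in Eq. (17) gives $\sigma>0$.

**Limited level attraction.** For Theorem 3(c), set $H'_\Lambda=H_\Lambda/\eta+\sum S_i^z$, which has the same eigenstates as $H_\Lambda$. It belongs to the class of Ref. [7], with coupling $\gamma^2=(2+|\Delta|)/(4\eta)$. The LLA assumption is that, for all intervals and all $g>0$,

$$
\Pr\big(H'_\Lambda\text{ has a level spacing below }g\big)\le C_0^{|\Lambda|}g^{\nu},\tag{19}
$$

with some constants $C_0,\nu>0$.

Under this assumption and for small $\gamma$, Theorem 1 and Corollary 1 of Ref. [7] provide a diagonalizing unitary and a random set $\mathcal R$ with two properties. First, $\mathcal R$ fills at least half of a given interval $\Gamma$ with probability at most $\gamma^{c|\Gamma|^\alpha}$, for some $\alpha>0$. Second, the dressed spin at $x$ is a sum of operators $O_\Gamma$ supported on intervals $\Gamma\ni x$, with

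$$
\sum_\Gamma\gamma^{-c|\Gamma\setminus(\mathcal R\cup\{x\})|}\|O_\Gamma\|\le C .
$$

After adjusting $c$, this yields l-bits with the following tails. Except with probability $C\eta^{-c\rho^\alpha}$, the l-bit $\tau_x^\Lambda$ lies within $C\eta^{-c\rho}$ of an operator supported within distance $\rho$ of $x$.

Let $\Lambda$ and $\Lambda'$ share the window $\Gamma$ of large radius $r$ around $x$. Let $O$ approximate $\tau_x^\Lambda$, and let $O_y$ approximate $\tau_y^{\Lambda'}$ for $|y-x|\le r/2$, all with $\rho=\lfloor r/4\rfloor$. The l-bits are conserved. Telescoping over larger radii therefore shows that $O$ and each $O_y$ commute with $H'_\Gamma$ up to $Cr\eta^{-c\rho}$.

By Eq. (19), all spacings of $H'_\Gamma$ exceed $g=\eta^{-cr/16}$, except with probability $C_0^{2r+1}g^\nu$. Estimating off-diagonal elements in the Hilbert–Schmidt norm gives

$$
\operatorname{dist}(O,\mathcal D_\Gamma)\le2^{|\Gamma|/2}\,\|[H'_\Gamma,O]\|/g\le\eta^{-cr/10}
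$$

for large $\eta$, and likewise for $O_y$. Since $\mathcal D_\Gamma$ is commutative, $\|[O,\tau_y^{\Lambda'}]\|\le C\eta^{-cr/10}$.

For $|y-x|>r/2$, the approximation to $\tau_y^{\Lambda'}$ with $\rho=\lfloor|y-x|/4\rfloor$ commutes with $O$ exactly. We insert these bounds in Eq. (4) and add the probabilities of all exceptional events. The result is

$$
\overline{d_x(\Lambda,\Lambda')}\le C\eta^{-c'r^{\alpha}}
$$

for large $r$ and $\eta$, which implies Eq. (3). The same argument would cover uniform bonds, given LLA and l-bits with these tails.

## IV. SUMMARY AND CONCLUSIONS

We have derived the limiting distribution of the long-time entanglement after a Néel quench in a localized XXZ chain. The entanglement equals the mean of the smaller of the two half-chain surprisals, up to $O(L^{1/4})$. This produces a negative $\sqrt L$ correction to the volume law and non-Gaussian sample-to-sample fluctuations of order $\sqrt L$, with the strong-disorder constants of Eq. (10).

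The two signatures proposed in Ref. [1] are therefore not equivalent. The standard deviation of the bipartite fluctuations is bounded in the localized phase. That of the entanglement diverges there, and can even form a diverging peak without a transition.

A more selective quantity is $\delta S_\infty/\sqrt L$, which has a finite limit wherever Eq. (2) holds. For Gaussian fields of width $\eta$, a standard Cauchy–Schwarz argument in the spirit of Ref. [22] gives $|d\overline S_\infty/d\ln\eta|\le\sqrt{2L}\,\delta S_\infty$. In that case the ratio must be unbounded near any jump of the entropy density.

We have shown $\sigma>0$ only at strong disorder and in the weak-bond chain. We have not established localization for uniform bonds at finite $\Delta$, nor the existence or position of a transition.
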